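\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\order}[1]{\mathrm{O}(#1)}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Int}{int}

\title{Finding a Good Orientation of a Simple Polytope\\
  from its Face Lattice is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that, for every fixed $d\ge 6$, it is NP-hard to find a
  good orientation (an abstract objective function) of a simple
  $d$-polytope that is given by its vertex-facet incidences or by its
  entire face lattice. Equivalently, it is NP-hard to find a shelling
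  of a simplicial $d$-polytope that is given without coordinates,
  although a shelling always exists. This answers a question of Kaibel
  and Pfetsch~\cite{KP02,KP03}. The reduction turns a Boolean formula
  into a triangulated manifold that is the boundary of a polytope if
  the formula is satisfiable, and is not simply connected otherwise.
  It rests on a geometric result: a complex that admits a
  homeomorphism with $n$ affine pieces onto the boundary of a simplex
  becomes polytopal after $\order{\log n}$ barycentric subdivisions.
  The hardness extends to orientations that are only approximately
  good, and to finding sequences of bistellar flips.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $P$ be a simple $d$-polytope. An orientation of the graph of~$P$
is \emph{good} if it is acyclic and every non-empty face of~$P$ has
exactly one sink. Good orientations, also known as \emph{abstract
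objective functions}, are the combinatorial model of a non-degenerate
linear program. Their linear extensions are the \emph{shellings} of the
simplicial polytope polar to~$P$. If coordinates are known, then a
generic linear function provides a good orientation; this is the polar
form of the line shellings of Bruggesser and Mani~\cite{BM71}.

The \emph{good orientation problem} asks for a good orientation when
only the combinatorial type of~$P$ is known. The input may be the
graph, the vertex-facet incidences, or the face lattice. It is
guaranteed to come from a polytope, so a solution always exists. For
$d\le3$ the problem can be solved in polynomial time (see~\cite{KP03}).

Fukuda and Rosta~\cite{FR94} showed that the face lattice of a simple
polytope can be computed with $\order{d}$ steps per face once a good
orientation is at hand. Kaibel and Pfetsch~\cite{KP02} gave a slower
algorithm that does without one. They pointed out that no efficient
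way to find a good orientation was known, even from the whole face
lattice. In their problem collection~\cite{KP03} the question appears
as \textsc{AOF-Orientation}, open both in general and in fixed
dimension.

There were reasons to expect an efficient algorithm. Kalai~\cite{Kal88}
characterized the good orientations as the minimizers of a simple
function on the acyclic orientations, and used them to reconstruct~$P$
from its graph. Joswig, Kaibel, and K\"orner~\cite{JKK02} proved a
min-max theorem in which good orientations are dual to the system of
$2$-faces. Friedman~\cite{Fri09} then solved the other side of this
duality in polynomial time: he computes the facets of~$P$ from its
graph, without constructing a good orientation.

Our main result is that the good orientation problem is NP-hard in
every fixed dimension $d\ge6$, for each of the three kinds of input
(Theorem~\ref{thm:main}). The dimensions four and five remain open.

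The related problem of \emph{deciding} shellability, raised by Danaraj
and Klee~\cite{DK78}, was shown to be NP-complete by Goaoc, Pat\'ak,
Pat\'akov\'a, Tancer, and Wagner~\cite{GPPTW19}, and by Pat\'ak and
Tancer~\cite{PT23} for balls. The complexes in those reductions are not
boundaries of polytopes. For our problem, every satisfiable formula
has to produce a convex polytope. Yet the reduction must not be able to
compute coordinates for it, since coordinates would give away a
shelling.

Our starting point is Novikov's proof that spheres of dimension at
least five cannot be recognized (see~\cite{VKF74,CL06}), which we apply
to a group of Sapir, Birget, and Rips~\cite{SBR02}. This gives a
manifold that is a sphere if and only if the formula is satisfiable.
Adiprasito and Izmestiev~\cite{AI15} proved that every piecewise linear
(PL) sphere becomes polytopal after sufficiently many barycentric
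subdivisions. They also showed that in these dimensions the number of
subdivisions has no computable bound, whereas a polynomial reduction
can afford only logarithmically many. Two new estimates close this gap.
The spheres that we construct have homeomorphisms with polynomially
many affine pieces onto the boundary of a simplex
(Lemma~\ref{lem:straight}). And a number of subdivisions that is
logarithmic in the number of pieces always suffices
(Lemma~\ref{lem:convex}).

Section~\ref{subsec:skel} outlines the reduction. Its algebraic and
topological parts occupy Sections~\ref{subsec:group}
to~\ref{subsec:straight}. The geometric part, in
Sections~\ref{subsec:cut} and~\ref{subsec:convex}, can be read
independently. The parts are combined in Section~\ref{subsec:analysis}.
We then treat approximately good orientations
(Section~\ref{subsec:approx}), other certificates
(Section~\ref{subsec:flips}), and a variant of the reduction that
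produces spheres only (Section~\ref{subsec:spheres}).

We follow Ziegler~\cite{Zie95} for polytopes and shellings, and De
Loera, Rambau, and Santos~\cite{DRS10} for convex functions on
triangulations. The facts from PL topology that we use (general
position, regular neighborhoods, handles, unknotting in codimension at
least three, and the $h$-cobordism theorem) are in the book of Rourke
and Sanderson~\cite{RS72}. Running times refer to the Turing machine
model.

\section{The Reduction}
\label{sec:red}

Fix $d\ge6$. All constants and all polynomial bounds $\poly(\cdot)$ may
depend on~$d$ and on the group~$G$ of Section~\ref{subsec:group}. A
simplicial complex is \emph{polytopal} if it is isomorphic to the
boundary complex of a simplicial polytope. By~$\Delta\subset\R^d$ we
denote a $d$-simplex with the origin in its interior.

Let $K$ be a triangulated closed $(d-1)$-manifold whose facets are
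linearly ordered. Call a facet~$\sigma$ \emph{bad} if some face
of~$\sigma$ (possibly the empty one) lies in an earlier facet, but in
no ridge that~$\sigma$ shares with an earlier facet. The order is a
shelling if no facet is bad, which can be checked in polynomial time.
In this case every facet but the first is attached along a connected
subcomplex, so $K$ is simply connected. If $K$ is the boundary of the
polar of~$P$, direct every edge of~$P$ towards its earlier end. Then a
facet of~$K$ is bad exactly if the corresponding vertex of~$P$ is a
sink of some face without being the first vertex of that face. Thus the
orientation is good if and only if the order is a shelling.

A \emph{derived subdivision} is formed like the barycentric
subdivision $\sd K$, with an arbitrary relative interior point of each
face in place of its barycenter. Every $k$-fold derived subdivision
of~$K$ is isomorphic to $\sd^kK$.

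A PL map has \emph{complexity} at most~$n$ if its domain is a union of
at most~$n$ simplices, its \emph{pieces}, on each of which it is
affine. If the domain is given as a simplicial complex, then each piece
has to lie in a facet. All other polyhedra will lie in spaces of
bounded dimension. There, the arrangement of the hyperplanes that
describe $n$ simplices can be triangulated with $\poly(n)$ simplices,
and in polynomial time if the data are rational. Hence the complexity
grows only polynomially if we form the composition, the sum, or the
Cartesian product of two maps, invert an embedding, or extend a map by
the identity.

\subsection{The Skeleton of the Reduction}
\label{subsec:skel}

We fix a group~$\Gamma$ that is the normal closure of a single
element~$t$, and a $d$-manifold~$Y$ with fundamental group~$\Gamma$ and
the homology of a circle. A formula~$\varphi$ is encoded as a word~$u$
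in the generators of~$\Gamma$. We attach a $2$-handle to~$Y$ along a
curve that spells~$tu$, and let $M_u$ be the boundary of the result.

If $\varphi$ is unsatisfiable, then $M_u$ is not simply connected. If
$\varphi$ is satisfiable, then $u$ can be reduced to the empty word in
polynomially many steps. Such a reduction moves the handle to its
position for the empty word, where the boundary is a fixed sphere.
Composing one homeomorphism for each step might lead to exponential
complexity. In Section~\ref{subsec:straight} we therefore perform the
whole motion with a bounded number of maps.

The output is an $\order{\log|\varphi|}$-fold barycentric subdivision
of a triangulation of~$M_u$. As an abstract complex it does not depend
on any satisfying assignment. An assignment enters only in the proof
that the complex is polytopal, where it determines the positions of the
new vertices.

\subsection{Encoding Formulas in a Group}
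\label{subsec:group}

Given a finite presentation, an \emph{elementary move} on a word
inserts or deletes a relator, the inverse of a relator, or a pair of
mutually inverse letters. The \emph{cost} of a word that
represents~$1$ is the least number of moves that turn it into the empty
word~$\varnothing$. All words in a sequence of $n$ such moves have
length $\order{n}$. A word~$w$ with a van Kampen diagram of area~$m$
has cost $\order{m+|w|}$: remove the cells and the pendant edges of the
diagram one by one. We write $[g,h]=g^{-1}h^{-1}gh$, and $\ncl{g}$ for
the normal closure of~$g$.

We need two known results. The first is the theorem of Sapir, Birget,
and Rips~\cite[Thm.~1.3]{SBR02}, applied to a suitably clocked
nondeterministic machine for satisfiability. The second is Miller's
form~\cite[Lemma~3.6]{Mil92} of the construction of Adian and Rabin.

\begin{itemize}
\item[(G1)] There are a finitely presented group~$G$ with polynomially
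  bounded Dehn function and a polynomial time computable map
  $\varphi\mapsto w(\varphi)$ from Boolean formulas to words, such that
  $w(\varphi)=1$ in~$G$ if and only if $\varphi$ is satisfiable. In
  particular, $w(\varphi)$ has cost $\poly(|\varphi|)$ for
  satisfiable~$\varphi$.
\item[(G2)] Let $A$ be a group presented on generators
  $x_1,\dots,x_k$, and let $s$ be a word in them. Let $L(A,s)$ arise
  by adding generators $a,b,c$ and the relations
  \begin{align*}
    a^{-1}ba&=c^{-1}b^{-1}cbc, &
    a^{-2}b^{-1}aba^2&=c^{-2}b^{-1}cbc^2,\\
    a^{-3}[s,b]a^3&=c^{-3}bc^3, &
    a^{-(3+i)}x_iba^{3+i}&=c^{-(3+i)}bc^{3+i}
  \end{align*}
  for $i=1,\dots,k$. Then $L(A,s)$ is the normal closure of~$s$. If
  $s\ne1$ in~$A$, then $A$ embeds into $L(A,s)$.
\end{itemize}

The following construction works for any finitely presented
group~$G$. Let $A$ be the free product of~$G$ with the free group on
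two new letters $s$ and~$y$, and put $L:=L(A,s)$. In the abelianization
the relations read $b=c$, $a=c$, $b=1$, and $x_i=1$. Thus $L$ is
perfect. Its universal central extension~$\tilde L$ satisfies
$H_1(\tilde L)=H_2(\tilde L)=0$ (see~\cite[\S5]{Mil71}). It is
finitely presented, because the kernel $H_2(L)$ is a finitely generated
abelian group. We lift the generators of~$A$ to~$\tilde L$, keeping
their names, and define
\[
  \Gamma:=\tilde L\times\langle z\rangle,\qquad t:=zs,
\]
where $\langle z\rangle$ is infinite cyclic. We fix a finite
presentation of~$\Gamma$ whose generators include~$z$ and these lifts.

By the K\"unneth formula, $H_1(\Gamma)\cong\Z$ is generated by~$t$,
and $H_2(\Gamma)=0$. The group $\Gamma/\ncl{t}$ is a quotient
of~$\tilde L$ in which $s$ is central. By~(G2), $\tilde L$ is generated
by its center and the conjugates of~$s$. Hence this quotient is
abelian as well as perfect, so it is trivial.

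For a word~$w$ in the generators of~$G$ put $u:=[w,y]$. Suppose that
$w\ne1$ in~$G$. Adding the relator~$su$ to~$A$ gives a group
$A'\cong G*\langle y\rangle$ in which $s=u^{-1}\ne1$. By~(G2), the
group $L/\ncl{su}=L(A',s)$ is non-trivial. It is a quotient of
$\Gamma/\ncl{tu}$, as one sees by sending $z$ to~$1$.

Suppose instead that $w=1$ in~$G$, with cost at most~$n$. Every
relator~$r$ of~$G$ is central in~$\Gamma$, so it can be moved past any
letter by $\order{1}$ elementary moves. Inserting $r$ into a word~$w'$
changes $[w',y]$ by inserting $r^{-1}$ at one place and $r$ at another.
Over~$\Gamma$ we achieve this by inserting $r^{-1}r$ and moving $r$ to
its place. Hence each of the $n$ moves for~$w$ can be imitated by
$\order{n}$ moves for~$u$.

\begin{lemma}\label{lem:group}
  The group $\Gamma$ is the normal closure of~$t$, and we have
  $H_1(\Gamma)\cong\Z$ and $H_2(\Gamma)=0$. Let $u=[w,y]$. If $w\ne1$
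  in~$G$, then $\Gamma/\ncl{tu}$ is non-trivial. If $w=1$ in~$G$ with
  cost at most~$n$, where $n\ge1$, then $u=1$ in~$\Gamma$ with cost
  $\order{n^2}$.
\end{lemma}

\subsection{Building the Manifolds}
\label{subsec:manifold}

The first three properties in Lemma~\ref{lem:group} are Kervaire's
conditions for the group of a high-dimensional knot, and we adapt his
construction~\cite{Ker65}. Put $q:=d-2\ge4$, and write $D^k$ for a PL
$k$-ball. By a theorem of Stallings (see~\cite{DR93}), every finite
$2$-complex is homotopy equivalent to a $2$-dimensional polyhedron
in~$\R^4$. Hence there is a compact connected $2$-dimensional
polyhedron $Z\subset\R^q$ with $\pi_1(Z,p)=\Gamma$ for a point
$p\in Z$. Let $V$ be a regular neighborhood of~$Z$ in~$\R^q$. The
boundary of the $d$-manifold $V\times D^2$ contains $V\times S^1$. We
divide the circle~$S^1$ into three consecutive arcs $I'$, $I$, $I''$,
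and identify $I$ with $[0,1]$.

The group $H_2(Z)$ is free abelian. Since $H_2(\Gamma)=0$, Hopf's
theorem shows that all its elements are spherical. As $V\times I''$
has dimension $d-1\ge5$, general position lets us represent a basis by
disjoint PL $2$-spheres in the interior of $V\times I''$ that avoid
$\{p\}\times I''$. These spheres have codimension at least three
in~$\R^{d-1}$. So they are unknotted and have neighborhoods of the form
$S^2\times D^{d-3}$. We attach $3$-handles to $V\times D^2$ along
small such neighborhoods. The resulting manifold~$Y$ has fundamental
group~$\Gamma$ and the homology of a circle.

Let $C\subset\R^q$ be an axis-parallel cube centered at the origin, so
small that $Z+2C\subset\Int V$ and that $(p+C)\times I''$ avoids the
$3$-handles. For each generator of~$\Gamma$ choose a polygonal loop
in~$Z$, based at~$p$, that represents it. We may assume that all these
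loops have the same number~$\ell$ of segments. None of these objects
depends on the input. We fix them once and for all, with rational
coordinates.

For a word~$u$ in the generators of~$\Gamma$, let $\gamma_u\colon I\to Z$
traverse the loops of its letters, spending the same time on each
segment. For the empty word, $\gamma_u$ is constant. Extend $\gamma_u$
to~$S^1$ by the loop of~$t$ on~$I'$ and by the constant~$p$ on~$I''$.
Then
\[
  e_u\colon C\times S^1\to\partial Y,\qquad
  e_u(v,\theta):=(\gamma_u(\theta)+v,\ \theta)
\]
is a PL embedding. Attach the $2$-handle $C\times D^2$ to~$Y$
along~$e_u$. Call the result~$Y_u$, and put $M_u:=\partial Y_u$.

The manifold~$Y_u$ is built from handles of index at most $3\le d-3$.
Therefore $M_u$ is connected, and
$\pi_1(M_u)=\pi_1(Y_u)=\Gamma/\ncl{tu}$. If $u=1$ in~$\Gamma$, then
this group is trivial, and the $2$-handle is attached along a generator
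of $H_1(Y)$. So $Y_u$ is contractible and has a simply connected
boundary. Since $d\ge6$, the $h$-cobordism theorem shows that $Y_u$ is
a PL ball.

The manifold $M_u$ consists of two polyhedra, the closure of
$\partial Y\setminus e_u(C\times S^1)$ and $\partial C\times D^2$,
which are glued along their boundaries by~$e_u$. The map~$e_u$ has
$\order{|u|+1}$ pieces, with rational data of logarithmic length. Hence
we can decompose both polyhedra into polytopal complexes in polynomial
time. On the common boundary we pass to the common refinement of the
two decompositions and of the domains of linearity of~$e_u$. Then we
cone the boundary of each cell to the barycenter of the cell, in order
of increasing dimension. This yields a triangulation~$K_u$ of~$M_u$,
each facet of which is a linear simplex in one of the two polyhedra.

\begin{lemma}\label{lem:manifold}
  The triangulation $K_u$ of the closed connected PL
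  $(d-1)$-manifold~$M_u$ can be computed from~$u$ in polynomial time.
  Its fundamental group is $\Gamma/\ncl{tu}$. If $u=1$ in~$\Gamma$,
  then it is a PL sphere.
\end{lemma}

\subsection{Straightening the Handle}
\label{subsec:straight}

Suppose that $u$ is a non-empty word with $u=1$ in~$\Gamma$, of cost at
most~$n$. We construct a PL homeomorphism~$F$ of $V\times I$ of
complexity $\poly(n)$ that is the identity on the boundary and satisfies
\begin{equation}\label{eq:goal}
  F(\gamma_u(\theta)+v,\ \theta)=(p+v,\ \theta)
  \qquad\text{for all } v\in C,\ \theta\in I.
\end{equation}
The idea is to push each point $\gamma_u(\theta)$ along its track under
a null-homotopy. To obtain embedded tracks with explicit tubular
neighborhoods, we superimpose a small and fast circular motion, in the
spirit of the corrugations of immersion theory.

\paragraph{The circular motion.}
Take a PL embedding of the annulus $(\R/12\Z)\times[-1,1]$ into the
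plane, form its product with the identity of $[-1,1]^{q-2}$, and
translate and scale the image. This gives a fixed PL map
$E\colon\R\times[-1,1]^{q-1}\to C$ that has period~$12$ in its first
argument and satisfies $E(0,0)=0$. It maps neighborhoods of $(0,0)$
onto neighborhoods of~$0$. PL embeddings of compact polyhedra are
bi-Lipschitz, so there is a constant $\lambda>0$ with
\begin{equation}\label{eq:coil}
  \|E(\tau,\xi)-E(\tau',\xi')\|\ \ge\
  \lambda\,\bigl(|\tau-\tau'|+\|\xi-\xi'\|\bigr)
  \qquad\text{if } |\tau-\tau'|\le6 .
\end{equation}

\paragraph{The tracks.}
If two words of length $\order{n}$ differ by an elementary move, then
their loops are joined in~$Z$ by a based homotopy with Lipschitz
constant $\poly(n)$. Indeed, reparametrize the shorter loop so that it
rests at~$p$ where the subword is to be inserted, and then use one of
finitely many fixed PL null-homotopies. Concatenation gives a map
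$\bar H\colon I\times[0,1]\to Z$ with Lipschitz constant $\poly(n)$
that equals $\gamma_u$ on $I\times\{0\}$ and equals~$p$ on the other
three sides of the square.

Let $N$ be a multiple of $12\,\ell\,|u|$, and put $J:=[-1,N+1]$. On
$I\times J$ consider the grid with the vertices $(i/N,j)$ for integers
$i$ and~$j$, and cut each of its rectangles by a diagonal. Put $s_j:=0$
for $j\le1$, put $s_j:=1$ for $j\ge N-1$, and put $s_j:=(j-1)/(N-2)$ in
between. Let $H\colon I\times J\to\R^q$ be affine on the triangles,
with $H(i/N,j):=\bar H(i/N,s_j)$. For a sufficiently large
$N\le\poly(n)$ the following hold.
\begin{itemize}
\item[(a)] $H(\theta,\tau)=\gamma_u(\theta)$ for $|\tau|\le1$.
\item[(b)] $H(\theta,\tau)$ has a constant value~$p'$ for
  $|\tau-N|\le1$.
\item[(c)] $H(0,\tau)=H(1,\tau)$ for all~$\tau$.
\item[(d)] $\|\partial H/\partial\tau\|<\lambda/2$ on every triangle,
  and the image of~$H$ lies in $Z+\Int C$.
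\end{itemize}
Conditions (a)--(c), with $p'$ free to vary, define an affine space of
values at the grid vertices. Condition~(d) defines an open subset of
it. We claim that almost every point of the affine space also satisfies
\begin{itemize}
\item[(e)] $H(\theta,\tau)+E(\tau,0)\ne H(\theta,\tau')+E(\tau',0)$
  for all $\theta$ and all $\tau'\ge\tau+6$.
\end{itemize}
Fix an integer $j$ with $-1\le j\le N-5$. For $\theta\in I$,
$\tau\in[j,j+1]$, and $\tau'\in[j+6,N+1]$, the differences of the two
sides of~(e) form a PL image of a box of dimension at most three. This
is a null set in~$\R^q$, since $q\ge4$. Adding a vector $v\in\R^q$ to
the values at all grid vertices with second coordinate at least $j+3$
preserves (a)--(c) and translates this set by~$v$. Thus for almost
all~$v$ the set avoids the origin. The claim follows from Fubini's
theorem and a union over~$j$. After a small perturbation, we may
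therefore assume (a)--(e).

Now define
\[
  T_\theta(\tau,\xi):=H(\theta,\tau)+E(\tau,\xi).
\]
By \eqref{eq:coil} and~(d), $T_\theta$ separates any two points with
$|\tau-\tau'|\le6$. By~(e) and compactness, there is a
$\delta\in(0,1)$, independent of~$\theta$, such that it also separates
the points with $|\tau-\tau'|\ge6$ in the box
$R:=J\times[-\delta,\delta]^{q-1}$. Hence $T_\theta$ embeds the
$q$-dimensional box~$R$ into $Z+2C\subset\Int V$. The size of~$\delta$
will not matter, because we only count pieces.

\paragraph{The push.}
Let $R_1$ and $R_2$ be axis-parallel boxes in the interior of an
axis-parallel box~$R_0$. The natural affine map $R_1\to R_2$ extends to
a homeomorphism of~$R_0$ that fixes $\partial R_0$ and has complexity
$\order{1}$. To see this, divide $R_0\setminus\Int R_i$ into the $2q$
convex hulls of corresponding facets of $R_0$ and~$R_i$. The two
complexes are isomorphic, and we map their barycentric subdivisions
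simplicially.

In particular, there is a homeomorphism~$\mu$ of~$R$ of complexity
$\order{1}$ that fixes $\partial R$ and is the translation by $(N,0)$
near $(0,0)$. Let $\Psi_\theta$ be the homeomorphism of~$V$ that equals
$T_\theta\circ\mu\circ T_\theta^{-1}$ on $T_\theta(R)$ and is the
identity elsewhere. Since $N$ is a multiple of the period of~$E$,
conditions (a) and~(b) give an $\varepsilon\in(0,1)$ such that
\[
  \Psi_\theta(\gamma_u(\theta)+v)=p'+v
  \qquad\text{for all } v\in\varepsilon C,\ \theta\in I .
\]
Likewise, there is a homeomorphism~$\rho$ of~$2C$ of complexity
$\order{1}$ that fixes the boundary and equals $v\mapsto\varepsilon v$
on~$C$. Extend it to~$\R^q$ by the identity, and put
$S_\theta(x):=\gamma_u(\theta)+\rho(x-\gamma_u(\theta))$ for $x\in V$.
We define
\[
  F(x,\theta):=
  \bigl(S_0^{-1}\circ\Psi_0^{-1}\circ\Psi_\theta\circ S_\theta(x),\
  \theta\bigr).
\]
The four maps take $\gamma_u(\theta)+v$ successively to
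$\gamma_u(\theta)+\varepsilon v$, to $p'+\varepsilon v$, to
$p+\varepsilon v$, and to $p+v$. This proves~\eqref{eq:goal}. All four
fix~$\partial V$. Moreover, $S_1=S_0$, and $\Psi_1=\Psi_0$ by~(c). So
$F$ is the identity on the boundary of $V\times I$.

The map~$H$ has $\order{N^2}$ pieces, and $E$ has $\order{N}$ pieces
on~$R$. Hence $(\tau,\xi,\theta)\mapsto(T_\theta(\tau,\xi),\theta)$ is
a PL embedding of complexity $\poly(n)$. The map~$F$ arises from this
embedding and from $\gamma_u$, $\mu$, and~$\rho$ by a bounded number of
the operations listed at the beginning of Section~\ref{sec:red}. Thus
it has complexity $\poly(n)$.

Extend $F$ by the identity to~$\partial Y$. Then
$F\circ e_u=e_\varnothing$. Together with the identity of
$\partial C\times D^2$, the map~$F$ therefore induces a homeomorphism
$M_u\to M_\varnothing$. By Lemma~\ref{lem:manifold} there is a fixed PL
homeomorphism $M_\varnothing\to\partial\Delta$. We compose the two, and
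intersect the pieces with the facets of~$K_u$.

\begin{lemma}\label{lem:straight}
  If $u=1$ in~$\Gamma$ with cost at most~$n$, then there is a PL
  homeomorphism $|K_u|\to\partial\Delta$ of complexity $\poly(n)$.
\end{lemma}

\subsection{Cutting by Derived Subdivisions}
\label{subsec:cut}

Let $K$ be a pure $(d-1)$-dimensional complex with at most $n$ facets,
where $n\ge2$. Let $\mathcal F$ be a set of at most $n$ functions
on~$|K|$ that are affine on every facet. A function \emph{crosses} a
set if it takes both a positive and a negative value there. We want to
remove all crossings of simplices by few derived subdivisions. The
difficulty is that adjacent facets need different cuts, but have to
agree on the new vertices in their common faces. A common order of
priority resolves this conflict. We choose it at random and analyze it
by the sampling method of Clarkson~\cite{Cla87}.

Given a linear order of~$\mathcal F$, a \emph{round} is the following
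derived subdivision. If a face is crossed by some function, its new
vertex is placed at a relative interior point where the first such
function vanishes. In all other faces the new vertex is arbitrary.

If $f$ is the first function that crosses a facet~$\sigma$, then after
the round $f$ crosses no simplex within~$\sigma$. Indeed, $f$ is also
the first function for every face of~$\sigma$ that it crosses, so it
vanishes at the new vertices of these faces. In a chain of faces
of~$\sigma$, those not crossed by~$f$ form an initial segment. Their
new vertices all lie in the largest face of this segment, on which $f$
does not change sign.

Put $r:=d^3+1$. A \emph{phase} consists of $r$ rounds with the same
order. Consider a facet~$\sigma$ at the beginning of a phase, and let
$f_1,\dots,f_m$ be the functions that cross it, in this order; we write
$m=m(\sigma)$. By induction, none of $f_1,\dots,f_i$ crosses a simplex
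within~$\sigma$ after $i$ rounds. So if $m\le r$, no crossing is left
in~$\sigma$ after the phase.

Suppose that $m>r$ and that the order is uniformly random. Let
$\eta\in(0,1)$. We bound the probability that, after the phase, some
facet $\sigma'\subset\sigma$ has $m(\sigma')>(1-\eta)m$. Such a facet
lies in a polytope
\[
  Q=\{x\in\sigma : \pm f_1(x)\ge0,\ \dots,\ \pm f_r(x)\ge0\}
\]
for some choice of the signs. By Carath\'eodory's theorem, $\sigma'$
lies in the convex hull~$Q'$ of at most $d^2$ vertices of~$Q$. Then
$Q'$ is crossed by more than $(1-\eta)m$ of the functions, but by none
of $f_1,\dots,f_r$. Each vertex of~$Q$ is the unique point of some face
of~$\sigma$ at which a certain set of fewer than~$d$ of the functions
$f_1,\dots,f_r$ vanishes. Hence $Q'$ is described by a \emph{scheme}: a
list of at most $d^2$ pairs, each consisting of a face of~$\sigma$ and
of fewer than $d$ indices from $\{1,\dots,r\}$.

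The number of schemes is a constant~$c_0$, and every scheme leaves some
index $j\le r$ unused. Fix a scheme, and condition on the functions
with the indices it uses. This determines~$Q'$, if the scheme describes
a polytope at all. The function~$f_j$ is then uniformly distributed on
at least $m-r+1$ functions. If fewer than $\eta m$ of the $m$ functions
fail to cross~$Q'$, then $f_j$ is among them with probability at most
$\eta m/(m-r+1)\le\eta r$. The probability in question is therefore at
most $c_0r\eta$.

A phase divides $\sigma$ into $(d!)^r$ facets. Hence, for every
$\kappa\ge1$,
\[
  \mathbb{E}\Bigl[\,\sum_{\sigma'\subset\sigma}m(\sigma')^\kappa\Bigr]
  \ \le\ (d!)^r\,\bigl(c_0r\eta+(1-\eta)^\kappa\bigr)\,m(\sigma)^\kappa .
\]
Choose first $\eta$ and then~$\kappa$, depending on~$d$ only, such that
the factor in front of $m(\sigma)^\kappa$ is at most~$1/2$. Then for
some order a phase at least halves the sum of $m(\sigma)^\kappa$ over
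all facets. This sum is an integer, and initially it is at most
$n^{\kappa+1}$. Choosing a new order for each phase, we reach zero
after $\order{\log n}$ phases. Further subdivisions create no
crossings.

\begin{lemma}\label{lem:cut}
  There is a constant $c_1=c_1(d)$ such that, for $K$ and $\mathcal F$
  as above and every integer $k\ge c_1\log n$, some $k$-fold derived
  subdivision of~$K$ has no simplex that is crossed by a function
  in~$\mathcal F$.
\end{lemma}

\subsection{Making the Sphere Convex}
\label{subsec:convex}

Let $h\colon|K|\to\partial\Delta$ be a PL homeomorphism of complexity
at most~$n$, where $n\ge2$. As in~\cite{AI15}, we refine the domains of
linearity of a convex function and then perturb that function.
Lemma~\ref{lem:cut} keeps the number of subdivisions small.

We may assume that all pieces have dimension $d-1$. The image of a
piece~$\pi$ is a simplex in a facet of~$\Delta$, and it spans a
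simplicial cone in~$\R^d$. Let $\mathcal A$ be a set of at most $dn$
linear forms that define the facets of these cones. The function
\[
  g(x):=\sum_{\alpha\in\mathcal A}|\alpha(x)|
\]
is convex, and it is positive outside the origin.

For every piece~$\pi$ and every $\alpha\in\mathcal A$, extend
$\alpha\circ h|_\pi$ affinely to the facet of~$K$ that contains~$\pi$.
Extend it further to~$|K|$, affinely on each simplex, with the value
zero at all other vertices. These are at most $dn^2$ functions, and $K$
has at most $n$ facets. For $k\ge c_1\log(dn^2)$, let $K'$ be the
$k$-fold derived subdivision provided by Lemma~\ref{lem:cut}.

Every facet~$\sigma$ of~$K'$ meets the interior of some piece~$\pi$.
The inequalities defining~$\pi$ are among our functions, so
$\sigma\subseteq\pi$. It follows that $h$ is affine on~$\sigma$, and
that no form in~$\mathcal A$ crosses $h(\sigma)$. Thus the cones over
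the images of the simplices of~$K'$ form a complete simplicial fan
isomorphic to~$K'$, and $g$ is linear on each of its cones.

There is a function~$\psi$ on~$|K|$ that is affine on the simplices
of~$K'$ and strictly convex across every ridge of~$K'$ that meets the
interior of a facet of~$K$. Indeed, $K'$ arises from~$K$ by a sequence
of stellar subdivisions. Start with the zero function, and at each of
them lower the value at the new vertex by a sufficiently small amount.
Let $\hat\psi$ be the positively homogeneous function on~$\R^d$ with
$\hat\psi\circ h=\psi$. It is linear on each cone of the fan, too.

Consider adjacent facets $\sigma$ and~$\sigma'$ of~$K'$, and the wall
between their cones. If some form in~$\mathcal A$ has opposite signs on
the interiors of the two cones, then $g$ is strictly convex across the
wall. Otherwise $g$ is linear on their union, and $h(\sigma')$ lies in
$h(\pi)$, where $\pi$ is a piece containing~$\sigma$. As $h$ is
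injective, we get $\sigma\cup\sigma'\subseteq\pi$. So $\sigma$
and~$\sigma'$ lie in one facet of~$K$, and $h$ maps their union
affinely into one facet of~$\Delta$. In this case $\hat\psi$ is
strictly convex across the wall.

For small $\varepsilon>0$, the function $f:=g+\varepsilon\hat\psi$ is
therefore strictly convex across every wall, and positive outside the
origin. Hence $f$ is convex, and its domains of linearity are exactly
the maximal cones of the fan. The set $\{x\in\R^d: f(x)\le1\}$ is a
polytope whose boundary complex is isomorphic to~$K'$, and thus to
$\sd^kK$. The assumption $d\ge6$ was not used in this section or the
previous one.

\begin{lemma}\label{lem:convex}
  For every $d\ge2$ there is a constant $c_2=c_2(d)$ with the following
  property. If a simplicial complex~$K$ admits a PL homeomorphism
  $|K|\to\partial\Delta$ of complexity at most~$n$, where $n\ge2$, then
  $\sd^kK$ is polytopal for every integer $k\ge c_2\log n$.
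\end{lemma}

\subsection{The Analysis}
\label{subsec:analysis}

Algorithm~\ref{algo:red} lists the steps of the reduction. Here $G$ is
the group from~(G1), and $c$ is a constant that is specified in the
proof below.

\begin{algorithm}[ht]
\caption{Turning a formula into a triangulated manifold}
\label{algo:red}
\begin{algorithmic}[1]
  \STATE \textbf{Input:} a Boolean formula $\varphi$
  \STATE \textbf{Output:} a $(d-1)$-dimensional simplicial complex
    $K(\varphi)$
  \STATE\label{line:word} compute the word $w:=w(\varphi)$ of (G1)
  \STATE put $u:=[w,y]$
  \STATE\label{line:triang} compute the triangulation $K_u$ of $M_u$
  \STATE put $k:=\lceil c\log(|\varphi|+2)\rceil$
  \STATE\label{line:sd} return $K(\varphi):=\sd^kK_u$
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:red}
  For every fixed $d\ge6$, Algorithm~\ref{algo:red} runs in polynomial
  time and returns a triangulated closed connected $(d-1)$-manifold.
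  If $\varphi$ is satisfiable, then $K(\varphi)$ is polytopal.
  Otherwise $K(\varphi)$ is not simply connected.
\end{proposition}

\begin{proof}
  Steps~\ref{line:word} and~\ref{line:triang} take polynomial time by
  (G1) and Lemma~\ref{lem:manifold}. Step~\ref{line:sd} multiplies the
  number of facets by $(d!)^k$, which is polynomial in~$|\varphi|$ for
  every constant~$c$.

  If $\varphi$ is unsatisfiable, then $w\ne1$ in~$G$. By
  Lemmas~\ref{lem:group} and~\ref{lem:manifold}, the fundamental group
  of~$K(\varphi)$ is non-trivial.

  If $\varphi$ is satisfiable, then $u=1$ in~$\Gamma$ with cost
  $\poly(|\varphi|)$, by (G1) and Lemma~\ref{lem:group}.
  Lemma~\ref{lem:straight} gives a homeomorphism
  $|K_u|\to\partial\Delta$ of complexity at most $(|\varphi|+2)^{c_3}$,
  where $c_3$ does not depend on~$\varphi$. With $c:=c_2c_3$,
  Lemma~\ref{lem:convex} shows that $K(\varphi)$ is polytopal.
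\end{proof}

Suppose that some algorithm finds a good orientation of every simple
$d$-polytope in polynomial time. Given~$\varphi$, we compute the face
poset of~$K(\varphi)$, add a top element, and reverse the order. We run
the algorithm on this poset, or on the incidences or the graph read off
from it, and stop it if it exceeds its time bound. We accept if it
returns an acyclic orientation, and a linear extension of it (with the
sinks first) is a shelling of~$K(\varphi)$. If $\varphi$ is
satisfiable, then the input comes from a simple polytope, so we accept.
If not, then $K(\varphi)$ has no shelling, so we reject whatever the
algorithm does. Conversely, if $\mathrm{P}=\mathrm{NP}$, then a
shelling can be found in polynomial time, since it can be verified in
polynomial time; if only the graph is given, one first
applies~\cite{Fri09}. We have proved our main theorem.

\begin{theorem}\label{thm:main}
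  Let $d\ge6$ be fixed. It is NP-hard to find a good orientation of a
  simple $d$-polytope that is given by its graph, its vertex-facet
  incidences, or its face lattice. It is NP-hard to find a shelling of
  a simplicial $d$-polytope that is given by its face lattice. Each of
  these problems has a polynomial time algorithm if and only if
  $\mathrm{P}=\mathrm{NP}$.
\end{theorem}

Thus the two sides of the min-max theorem of~\cite{JKK02} behave
differently. The optimal value and the optimal system of cycles can be
computed in polynomial time~\cite{Fri09}, but an optimal orientation
cannot, unless $\mathrm{P}=\mathrm{NP}$.

\section{Extensions}
\label{sec:ext}

\subsection{Almost Good Orientations}
\label{subsec:approx}

Given a linear order of the $n$ vertices of a simple polytope, call a
vertex \emph{bad} if it is a sink of some face without being the first
vertex of that face. These vertices are the false local optima, and
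they correspond to the bad facets of the polar. One might hope to find
an order with few of them.

Let $K$ be a triangulated closed connected $(d-1)$-manifold. Add its
facets one by one, and consider the sum, over the components of the
current complex, of the least number of generators of the fundamental
group. A facet that is not bad does not increase this sum. A bad facet
is attached along a subcomplex with at most $d$ components, so by van
Kampen's theorem it increases the sum by less than~$d$. Hence, if
$\pi_1(K)$ needs $r$ generators, then every order has at least $r/d$
bad facets.

Fix $\varepsilon\in(0,1)$. Let $m$ be the number of facets of
$K(\varphi)$, and let $r$ be an integer with
$(dm)^{1/\varepsilon}<r\le\poly(m)$. Choose two disjoint facets
of~$K(\varphi)$, and use them to form the connected sum~$K$ of $r$
copies in a row. It has $n\le rm$ facets. If $\varphi$ is satisfiable,
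then $K$ is polytopal, because simplicial polytopes can be glued along
facets after a projective transformation. Otherwise $\pi_1(K)$ is a
free product of $r$ non-trivial groups, and by Grushko's theorem it
needs at least $r$ generators. Then every order has at least
$r/d>n^{1-\varepsilon}$ bad facets. Since bad facets can be counted in
polynomial time, the argument for Theorem~\ref{thm:main} applies.

\begin{theorem}\label{thm:approx}
  For fixed $d\ge6$ and $\varepsilon\in(0,1)$, it is NP-hard to find,
  from the face lattice of a simple $d$-polytope with $n$ vertices, an
  order with at most $n^{1-\varepsilon}$ bad vertices.
\end{theorem}

\subsection{Flips and Collapses}
\label{subsec:flips}

The proof of Theorem~\ref{thm:main} used only that a shelling can be
checked in polynomial time and certifies simple connectivity. It
applies to every certificate with these two properties.

For example, the boundary of a simplicial polytope with $n$ facets can
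be transformed into $\partial\Delta$ by at most $n$ bistellar flips.
(The facets that miss a given vertex form a shellable ball, and a
shelling of the cone over this ball gives the flips.) Also, the boundary
becomes collapsible when a facet is removed. For $d\ge6$ it is NP-hard
to find any such sequence of flips or of collapses. Thus, unless
$\mathrm{P}=\mathrm{NP}$, every polynomial time heuristic that
recognizes spheres by flipping or collapsing fails on the boundary of
some convex polytope.

\subsection{Restricting the Input to Spheres}
\label{subsec:spheres}

For an unsatisfiable formula, Algorithm~\ref{algo:red} does not return
a sphere. A diagonal argument changes this. Let $\mathcal C$ be a
decidable class of simply connected complexes that contains all
polytopal $(d-1)$-spheres.

By the Novikov--Boone construction (see~\cite[Chap.~12]{Rot95}), there
are a finitely presented group~$G'$ and polynomial time computable
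words $w'(e,\varphi)$ with the following property: $w'(e,\varphi)=1$
in~$G'$ if and only if the Turing machine with code~$e$ halts on the
input $(e,\varphi)$. We carry out our construction for the free product
$G*G'$ in place of~$G$, with the word
\[
  w:=[\,w(\varphi),\ w'(e,\varphi)\,],
\]
and with $|\varphi|+|e|$ in place of~$|\varphi|$. Call the resulting
complex $K(e,\varphi)$. The word~$w$ is trivial if and only if
$\varphi$ is satisfiable or the machine halts. If $\varphi$ is
satisfiable, then $w$ has polynomial cost, and $K(e,\varphi)$ is
polytopal as before.

Let $e_0$ be the code of a machine that, on input $(e,\varphi)$,
computes $K(e,\varphi)$ and halts if and only if this complex is not
in~$\mathcal C$. The map $\varphi\mapsto K(e_0,\varphi)$ is computable
in polynomial time, since it does not run that machine.

Let $\varphi$ be unsatisfiable. If the machine $e_0$ did not halt on
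$(e_0,\varphi)$, then $K(e_0,\varphi)$ would belong to~$\mathcal C$.
But $w$ would be non-trivial, so the complex would not be simply
connected, a contradiction. Hence the machine halts. It follows that
$K(e_0,\varphi)\notin\mathcal C$ and that $w=1$. By
Lemmas~\ref{lem:group} and~\ref{lem:manifold}, the complex is a PL
sphere.

\begin{theorem}\label{thm:spheres}
  Let $d\ge6$, and let $\mathcal C$ be a decidable class of simply
  connected complexes that contains all polytopal $(d-1)$-spheres. It
  is NP-hard to distinguish polytopal $(d-1)$-spheres from PL
  $(d-1)$-spheres that do not belong to~$\mathcal C$.
\end{theorem}

For instance, let $f$ be any computable function. Then it is NP-hard to
tell whether a PL $5$-sphere with $n$ facets is the boundary of a
polytope, or is still not shellable after $f(n)$ barycentric
subdivisions.

\end{document}
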